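\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{step}{Step}

\begin{document}

\title[Stability of rotating Riesz stars]{A short proof of the nonlinear stability of rotating Riesz star solutions of the compressible Euler--Riesz equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rotating Riesz stars are axisymmetric equilibria of a compressible gas held together by a power-law attraction. Charles recently proved that they are nonlinearly stable in the mass-subcritical regime, by a concentration compactness argument that requires a subhomogeneous angular momentum profile. We give a short proof which uses neither concentration compactness nor subadditivity. Once the rotational and potential energies are written as integrals over one radius, compactness of minimising sequences follows from the one-dimensional Riesz rearrangement inequality and a single test density. The subhomogeneity and monotonicity assumptions on the profile are not needed. The same lemmas also give a short proof of Charles's existence theorem in the mass-supercritical regime.
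\end{abstract}

\subjclass[2020]{35Q35, 35Q31, 35B35, 35A15}
\keywords{Euler--Riesz equations; rotating stars; nonlinear stability; Steiner symmetrisation.}

\maketitle
\tableofcontents

\section{Introduction}

A self-attracting barotropic gas in $\R^3$, with density $\rho\geq0$ and momentum $\M=\rho u$, is described by the compressible Euler--Riesz equations (CEREs)
\begin{equation}\label{CERE}
\begin{cases}
\partial_t\rho+\nabla\cdot\M=0,\\[1mm]
\displaystyle\partial_t\M+\nabla\cdot\Big(\frac{\M\otimes\M}{\rho}\Big)+\nabla p(\rho)+\rho\nabla(\Phi_\alpha*\rho)=0,
\end{cases}
\qquad \Phi_\alpha(x)=-\frac{|x|^{-\alpha}}{\alpha}.
\end{equation}
Here $\alpha\in(0,3)$, and $\alpha=1$ gives the Euler--Poisson model of a gaseous star. We assume throughout that
\begin{equation}\label{press}
p\in C^1([0,\infty)),\qquad p\geq0,\qquad p'>0\ \text{ on }(0,\infty).
\end{equation}
The energy of the gas is
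\[
E(\rho,\M)=\int_{\R^3}\Big(\Pi(\rho)+\frac{|\M|^2}{2\rho}+\frac12\rho\,\Phi_\alpha*\rho\Big)\dd x,
\qquad \Pi(\xi):=\xi\int_0^\xi\frac{p(\eta)}{\eta^2}\dd\eta .
\]

\smallskip

For $\alpha=1$, Auchmuty--Beals \cite{AB} constructed rotating stars by minimising the energy at fixed mass and angular momentum distribution. Lions \cite{Lions81} obtained minimisers by a direct method based on symmetry, and later included rotating stars among the applications of concentration compactness \cite{Lions84}. For stability one needs more than existence: in the scheme of Cazenave--Lions \cite{CL}, \emph{every} minimising sequence has to be compact up to translations. This programme was carried out by Rein \cite{Rein} for stars at rest and by Luo--Smoller \cite{LS08,LS09} for rotating stars. For Riesz potentials, stars at rest are treated by Carrillo--Charles--Chen--Yuan \cite{CCCY}. Charles \cite{Charles} proved the stability of rotating stars for all $\alpha\in(0,2)$ in the mass-subcritical regime, along with existence and instability in the mass-supercritical regime. Chen--Yuan \cite{CY} have since obtained relative entropy estimates near these stars on finite time intervals.

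\smallskip

The stability proofs in \cite{LS08,LS09,Charles} cut a minimising sequence into pieces and compare the least energies at different masses by scaling. This is why they assume that the squared angular momentum $L$ satisfies
\begin{equation}\label{subhom}
L(am)\geq a^{\frac{5-\alpha}{3}}L(m)\quad(0<a<1),\qquad L'\geq0 .
\end{equation}
Luo--Smoller first prove a non-vanishing lemma and then estimate a splitting into three pieces. Charles proves that the least energy is continuous and strictly subadditive in the mass, applies Lions' trichotomy in the meridian plane, and uses a covering argument to exclude rings of diverging radius. Both treat the rotational energy by a separate argument based on Dini's theorem.

\smallskip

The purpose of this paper is to prove the stability theorem \cite[Theorem 2.5]{Charles} without these steps and without \eqref{subhom}. In \S\ref{sec:sub} we rearrange a minimising sequence in the vertical variable. The rearranged sequence loses no potential energy in the weak limit. It loses no mass either, since missing mass could be put back at a large distance $R$, gaining potential energy of order $R^{-\alpha}$ at a rotational cost of order $R^{-2}$. The original sequence has asymptotically the same distribution of distances between pairs of particles, so it too is tight, up to translations. Stability follows in \S\ref{sec:stab} from one identity. In \S\ref{sec:super}, which is not needed for stability, we reuse the lemmas to prove the other theorem stated in \cite[\S2]{Charles}, on the mass-supercritical regime. We do not revisit the instability result of \cite[\S6]{Charles} or the abstract kernels of \cite[\S3]{Charles}. Beyond basic real analysis, we use only the three classical inequalities in Appendix \ref{app}, all of which are also used in \cite{Charles}.

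\smallskip

Several of the ideas are borrowed. Deducing compactness of a sequence from that of its rearrangements is due to Burchard--Guo \cite{BG}, and was applied to non-rotating models by Had\v{z}i\'c \cite{Hadzic}. They use the radial rearrangement, which can increase the rotational energy; we adapt their idea to the vertical one, which preserves it. Compactness through symmetry goes back, for this problem, to \cite{Lions81}. Relaxing the mass constraint is a familiar device from Thomas--Fermi theory \cite{LiebSimon}. The first formula in \eqref{cake} can be found in \cite[\S3]{CY}, and the passage from strict convexity to strong convergence is standard \cite{Lions84,Visintin}. Our contribution is to observe that these ideas, with Lemma \ref{lem:add}, make any splitting of the sequence unnecessary.

\section{Preliminaries and results}

Write $r=r(x)=(x_1^2+x_2^2)^{1/2}$ and $z=x_3$. We denote by $\|\cdot\|_a$ the norm of $L^a(\R^3)$, by $B_s(x)$ the open ball, and by $B_s$ the ball centred at the origin. A \emph{density} is a non-negative function in $L^1(\R^3)$ that depends only on $(r,z)$. We set
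\[
m_\varrho(s):=\int_{\{r\leq s\}}\varrho\dd x,\qquad q:=\frac{3+\alpha}{3}\in\Big(\frac{6}{6-\alpha},2\Big).
\]
The angular momentum per unit mass is a prescribed function $J$ of $m_\varrho(r)$. Our standing assumption on $L=J^2$ is
\begin{equation}\label{L}
L\in C([0,\infty)),\qquad L\geq0,\qquad L(0)=0 .
\end{equation}
A profile given only on $[0,M]$ is extended by a constant. The free-energy is $\G:=U+K-W$, where
\begin{gather*}
U(\varrho):=\int\Pi(\varrho)\dd x,\qquad
K(\varrho):=\frac12\int\frac{\varrho\,L(m_\varrho(r))}{r^2}\dd x,\\
W(f):=\frac1{2\alpha}\iint\frac{f(x)f(y)}{|x-y|^\alpha}\dd x\dd y .
\end{gather*}
For all pressures considered below, $\Pi$ is finite and $\Pi'$ is an increasing homeomorphism of $[0,\infty)$; note that $\Pi''(\xi)=p'(\xi)/\xi$.

\begin{definition}
For a density $\bar\rho$, let $V_{\bar\rho}(r):=\int_r^\infty L(m_{\bar\rho}(s))s^{-3}\dd s$. A bounded density $\bar\rho$ is a \emph{rotating Riesz star solution} if, for some $\mu>0$,
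\begin{equation}\label{EL}
\Pi'(\bar\rho)=\big(-\Phi_\alpha*\bar\rho-V_{\bar\rho}-\mu\big)_+ .
\end{equation}
Its velocity field is $\bar u=r^{-1}J(m_{\bar\rho}(r))e_\theta$.
\end{definition}

In the mass-subcritical regime we fix $M>0$ and consider
\[
X_M:=\{\varrho\in L^q\text{ a density}\ |\ \|\varrho\|_1=M,\ K(\varrho)<\infty\},\qquad g_M:=\inf_{X_M}\G .
\]
Let $C_*$ be the best constant in the inequality
\begin{equation}\label{Cstar}
2\alpha W(f)\leq C_*\|f\|_1^{2-q}\|f\|_q^q,\qquad f\in L^1\cap L^q;
\end{equation}
it is finite by \eqref{Wbound}. The two mass conditions of \cite{Charles} read
\begin{equation}\label{mass}
6\limsup_{\xi\to0}\frac{p(\xi)}{\xi^q}<C_*M^{2-q}<6\liminf_{\xi\to\infty}\frac{p(\xi)}{\xi^q}.
\end{equation}

\begin{theorem}[Compactness]\label{thm:comp}
Suppose $\alpha\in(0,2)$ and \eqref{press}, \eqref{L}, \eqref{mass} hold. Then $g_M$ is finite, and every minimising sequence of $\G$ in $X_M$ has a subsequence which, after translations in $z$, converges in $L^1\cap L^q$ to a minimiser.
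\end{theorem}

We take the same class of solutions as \cite[\S2 and \S4]{Charles}, listing only the properties that we use.

\begin{definition}\label{def:sol}
A global axisymmetric distributional solution $(\rho,\M)$ of \eqref{CERE}, with initial data $(\rho_0,\M_0)$, is \emph{admissible} if:
\begin{enumerate}
\item[(a)] $\rho$, $\Pi(\rho)$ and $|\M|^2/\rho$ belong to $L^\infty(0,T;L^1)$ for each $T>0$, and $E(\rho,\M)(t)\leq E(\rho_0,\M_0)$ for a.e.\ $t>0$;
\item[(b)] $\rho_0\in X_M$ and $ru_0^\theta=J(m_{\rho_0}(r))$;
\item[(c)] for $t>0$, almost every point of $\{\rho(t)>0\}$ is reached by a particle path starting at time $0$, along which $ru^\theta$ and $m_\rho(r)$ are conserved.
\end{enumerate}
\end{definition}

Here (a) is part of the definition of a finite-energy weak solution in \cite{Charles}, while (b) and (c) are the conditions (I$_1$)--(I$_3$) and (A$_1$)--(A$_3$) there. For $\varrho\in X_M$ and a minimiser $\bar\rho$, the relative free-energies of \cite{LS08,Charles} are
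\begin{align*}
d_1(\varrho,\bar\rho)&:=U(\varrho)-U(\bar\rho)+\int(\varrho-\bar\rho)(\Phi_\alpha*\bar\rho+V_{\bar\rho})\dd x,\\
d_2(\varrho,\bar\rho)&:=K(\varrho)-K(\bar\rho)-\int(\varrho-\bar\rho)V_{\bar\rho}\dd x .
\end{align*}
Each is well defined, as $V_{\bar\rho}$ is bounded by Theorem \ref{thm:star}. The stability proof involves only their sum, from which $V_{\bar\rho}$ cancels. The distance to the star is
\[
\D(\varrho,\M;\bar\rho):=d_1(\varrho,\bar\rho)+d_2(\varrho,\bar\rho)+\|\varrho-\bar\rho\|_{\frac6{6-\alpha}}^2+\int\frac{|\M^r|^2+|\M^3|^2}{2\varrho}\dd x ,
\]
where $\M^r$ and $\M^3$ are the radial and vertical components of $\M$.

\begin{theorem}[Nonlinear stability]\label{thm:stab}
Suppose $\alpha\in(0,2)$ and \eqref{press}, \eqref{L}, \eqref{mass} hold, and let $\bar\rho$ minimise $\G$ over $X_M$. For every $\varepsilon>0$ there is $\delta>0$ with the following property. If an admissible solution satisfies $\D(\rho_0,\M_0;\bar\rho)<\delta$, then for a.e.\ $t>0$ there is a minimiser $\bar\rho_t$ such that
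\[
\D(\rho(t),\M(t);\bar\rho_t)<\varepsilon .
\]
In particular, if $\bar\rho$ is the unique minimiser up to translation in $z$, then $\bar\rho_t$ is a vertical translate of $\bar\rho$.
\end{theorem}

\begin{remark}
The last assertion is {\rm\cite[Theorem 2.5]{Charles}}, where $L\in C^1$, \eqref{subhom} and a condition {\rm(A$_4$)} at the axis are assumed in addition. Condition \eqref{subhom} excludes, for example, $L(m)=m^2$. The translation in that theorem has to be read as depending on $t$, as it does in the proof given there: a star with a small vertical velocity drifts away from every fixed translate.
\end{remark}

In the mass-supercritical regime, $p(\xi)=a_0\xi^\gamma$ with $\frac6{6-\alpha}<\gamma<q$. Put $\beta:=3(\gamma-1)\in(0,\alpha)$ and $\varrho_\lambda(x):=\lambda^3\varrho(\lambda x)$. For $\mu>0$ define
\[
S_\mu(\varrho):=\G(\varrho)+\mu\|\varrho\|_1,\qquad Q:=2K+\beta U-\alpha W .
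\]
Let $\K$ be the set of non-zero densities $\varrho\in L^\gamma$ with $Q(\varrho)=0$ and $Q(\varrho_\lambda)>0$ for $0<\lambda<1$. This constraint was introduced in \cite{Charles}, following \cite{CCL,CCCY}, together with the exponents
\[
\omega_*:=1+\frac{(2-\alpha)(2-\gamma)}{\alpha-\beta},\qquad
\bar\omega:=\frac{(2-\alpha)(2-\beta)(2\beta-\alpha\gamma)}{\alpha\beta(\alpha-\beta)} .
\]
Note that $\bar\omega\geq0$ when $\alpha\leq2$. The next result contains \cite[Theorem 2.8]{Charles}.

\begin{theorem}\label{thm:super}
Suppose $\alpha\in(0,3)$, $\frac6{6-\alpha}<\gamma<q$, $\mu>0$ and \eqref{L} holds. If $\alpha\leq2$, suppose also that, for some $\omega>\omega_*+\bar\omega$,
\begin{equation}\label{superhom}
L(am)\leq a^\omega L(m)\qquad(0<a<1,\ m\geq0).
\end{equation}
Then $S_\mu$ attains its infimum over $\K$, and every minimiser is a continuous, compactly supported rotating Riesz star solution.
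\end{theorem}

\section{Existence in the mass-subcritical regime}\label{sec:sub}

For a density $\varrho$, define
\[
\Lambda(m):=\int_0^mL(\eta)\dd\eta,\qquad P_\varrho(s):=\iint_{|x-y|<s}\varrho(x)\varrho(y)\dd x\dd y .
\]
Since $m_\varrho$ is absolutely continuous, $\int_{\{r\leq s\}}\varrho L(m_\varrho(r))\dd x=\Lambda(m_\varrho(s))$. Inserting $\frac1{2r^2}=\int_r^\infty s^{-3}\dd s$ and $\frac1\alpha|x|^{-\alpha}=\int_{|x|}^\infty s^{-1-\alpha}\dd s$ into $K$ and $W$, we obtain from Tonelli's theorem
\begin{equation}\label{cake}
K(\varrho)=\int_0^\infty\Lambda(m_\varrho(s))\frac{\dd s}{s^3},\qquad
W(\varrho)=\frac12\int_0^\infty P_\varrho(s)\frac{\dd s}{s^{1+\alpha}} .
\end{equation}
Let $\varrho^*$ be the density obtained by replacing $\varrho$, on each vertical line, by its symmetric decreasing rearrangement in $z$. The first two lemmas hold for all $\alpha\in(0,3)$ and in both regimes.

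\begin{lemma}\label{lem:steiner}
The map $\varrho\mapsto\varrho^*$ preserves $U$, $K$ and all $L^a$ norms. For $s>0$ and $x\neq0$,
\[
P_{\varrho^*}(s)\geq P_\varrho(s),\qquad \int_{B_s(x)}\varrho^*\dd y\leq\frac{Cs}{|x|}\|\varrho\|_1 ,
\]
with an absolute constant $C$. In particular, $W(\varrho^*)\geq W(\varrho)$.
\end{lemma}

\begin{proof}
The functions $\varrho$ and $\varrho^*$ are equimeasurable on vertical lines, so $U$, the norms and $m_\varrho$ are unchanged. For fixed horizontal components of $x$ and $y$, the condition $|x-y|<s$ confines $x_3-y_3$ to a centred interval. Hence the first inequality follows from Lemma \ref{lem:riesz} with $n=1$.

For the second we may assume that $|x|/s$ is large. If $r(x)\geq|x|/2$, rotate $B_s(x)$ about the axis. Otherwise $|x_3|\geq|x|/2$, and we slide it vertically towards the plane $z=0$. Either way we find at least $c|x|/s$ disjoint balls, each carrying at least as much of the mass of $\varrho^*$ as $B_s(x)$.
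\end{proof}

\begin{lemma}\label{lem:limit}
Let $\frac6{6-\alpha}<\nu\leq2$, and let $\varrho_k$ be densities, bounded in $L^1$, with $\varrho_k\rightharpoonup\varrho$ in $L^\nu$. Then $\varrho$ is a density, and the mass, $U$ and $K$ are lower semicontinuous along the sequence. If in addition
\begin{equation}\label{decay}
\lim_{R\to\infty}\limsup_{k\to\infty}\sup_{|x|\geq R}\int_{B_s(x)}\varrho_k\dd y=0\qquad\text{for every }s>0,
\end{equation}
then $P_{\varrho_k}\to P_\varrho$ pointwise and $W(\varrho_k)\to W(\varrho)$.
\end{lemma}

\begin{proof}
Weak limits preserve sign and axisymmetry. Exhausting a measurable set $A$ by bounded sets gives $\int_A\varrho\leq\liminf\int_A\varrho_k$. This applies to the mass and to $m_\varrho(s)$. As $\Lambda$ is continuous and non-decreasing, the claim for $K$ follows from \eqref{cake} and Fatou's lemma. The functional $U$ is convex and, by Fatou's lemma, strongly lower semicontinuous, so it is weakly lower semicontinuous.

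Fix $s$. The functions $v_k(x):=\int_{B_s(x)}\varrho_k$ are uniformly bounded and converge pointwise to $v(x):=\int_{B_s(x)}\varrho$, hence strongly in $L^{\nu/(\nu-1)}(B_R)$. Therefore $\int_{B_R}\varrho_kv_k\to\int_{B_R}\varrho v$ for every $R$. By \eqref{decay} the exterior of $B_R$ is negligible as $R\to\infty$, so $P_{\varrho_k}(s)=\int\varrho_kv_k\to P_\varrho(s)$. By Lemma \ref{lem:young},
\[
P_{\varrho_k}(s)\leq\min\big\{\|\varrho_k\|_1^2,\ \|\varrho_k\|_\nu^2\,|B_s|^{2-2/\nu}\big\}\leq C\min\{1,s^{6-6/\nu}\}.
\]
Since $6-6/\nu>\alpha$, dominated convergence in \eqref{cake} gives $W(\varrho_k)\to W(\varrho)$.
\end{proof}

Now assume the hypotheses of Theorem \ref{thm:comp}, and relax the mass constraint:
\[
Y:=\bigcup_{0\leq m\leq M}X_m,\qquad g:=\inf_Y\G\leq\G(0)=0 .
\]
Integrating \eqref{mass} gives
\begin{equation}\label{b}
b_0:=\limsup_{\xi\to0}\frac{\Pi(\xi)}{\xi^q}<b:=\frac{C_*M^{2-q}}{2\alpha}<\liminf_{\xi\to\infty}\frac{\Pi(\xi)}{\xi^q}.
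\end{equation}
By \eqref{Cstar}, $W(\varrho)\leq b\|\varrho\|_q^q$ on $Y$. Hence there are $c,C>0$ such that
\begin{equation}\label{coercive}
\Pi(\xi)\geq(b+c)\xi^q-C\xi\quad(\xi\geq0),\qquad \G(\varrho)\geq c\|\varrho\|_q^q-CM\quad(\varrho\in Y).
\end{equation}
So $g$ is finite, and minimising sequences in $Y$ are bounded in $L^q$.

\begin{lemma}\label{lem:add}
Under the hypotheses of Theorem \ref{thm:comp}, any minimiser $\sigma$ of $\G$ over $Y$ has mass $M$.
\end{lemma}

\begin{proof}
Suppose that $m:=\|\sigma\|_1<M$. Let $\psi$ be a bounded density of mass at most $M-m$, with compact support in $\{r\geq r_0\}$ for some $r_0>0$. Put
\[
\sigma_R(x):=\max\{\sigma(x),R^{-3}\psi(x/R)\}=:\sigma(x)+R^{-3}h_R(x/R).
\]
Then $0\leq h_R\leq\psi$ and $\|\psi-h_R\|_1\leq\int_{\{r\geq r_0R\}}\sigma\to0$ as $R\to\infty$. We let $R\to\infty$ along a sequence for which $h_R\to\psi$ a.e. Using $3(q-1)=\alpha$ in the first line below, and \eqref{cake} in the second, we have
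\begin{align*}
U(\sigma_R)-U(\sigma)&\leq R^3\int\Pi(R^{-3}\psi)\dd x\leq(b_0+o(1))R^{-\alpha}\|\psi\|_q^q,\\
K(\sigma_R)-K(\sigma)&\leq\Lambda(M)\int_{r_0R}^\infty\frac{\dd s}{s^3}=O(R^{-2}),\\
W(\sigma_R)-W(\sigma)&=R^{-\alpha}\Big(W(h_R)+\frac1\alpha\iint\frac{h_R(x)\sigma(y)}{|x-y/R|^\alpha}\dd x\dd y\Big).
\end{align*}
In particular $\sigma_R\in Y$, so $R^\alpha(\G(\sigma_R)-\G(\sigma))\geq0$. As $\alpha<2$, Fatou's lemma yields
\begin{equation}\label{test}
W(\psi)+\frac m\alpha\int\frac{\psi}{|x|^\alpha}\dd x\leq b_0\|\psi\|_q^q .
\end{equation}
If $m>0$, this fails for a small multiple of any $\psi\not\equiv0$, because $q>1$. If $m=0$, take a non-negative function that is nearly optimal in \eqref{Cstar}. We may take it radial by Lemma \ref{lem:riesz}, bounded and compactly supported in $\{r>0\}$ by truncation, and of mass $M$ by homogeneity. Since $b_0<b$, it violates \eqref{test}.
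\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
There are three steps.

\begin{step}[The rearranged sequence]
Let $\varrho_k\in Y$ with $\G(\varrho_k)\to g$. By Lemma \ref{lem:steiner}, the sequence $\varrho_k^*$ is also minimising and satisfies \eqref{decay}. Along a subsequence, $\varrho_k^*\rightharpoonup\sigma$ in $L^q$. By Lemma \ref{lem:limit}, $\sigma$ minimises $\G$ over $Y$ and $P_{\varrho_k^*}\to P_\sigma$. By Lemma \ref{lem:add}, $\sigma\in X_M$. Thus $g=g_M$, and we may take for $\varrho_k$ any minimising sequence in $X_M$.
\end{step}

\begin{step}[Tightness of the original sequence]
We have
\[
\frac12\int_0^\infty\big(P_{\varrho_k^*}(s)-P_{\varrho_k}(s)\big)\frac{\dd s}{s^{1+\alpha}}=\G(\varrho_k)-\G(\varrho_k^*)\longrightarrow0,
\]
and the integrand is non-negative. Along a further subsequence, therefore,
\begin{equation}\label{pairs}
P_{\varrho_k}(s)\longrightarrow P_\sigma(s)\qquad\text{for a.e. }s>0 .
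\end{equation}
Since $P_\sigma(s)\to M^2$ as $s\to\infty$, there is $s_0$ with $P_{\varrho_k}(s_0)>M^2/2$ for all large $k$. Some ball $B_{s_0}(x_k)$ then carries more than half the mass of $\varrho_k$. So does its image under the half-turn about the axis. The two balls must meet, which means that $r(x_k)<s_0$. After a translation in $z$ we thus have $\int_{B_{2s_0}}\varrho_k>M/2$. Counting pairs of points at distance at least $s$ gives
\[
\frac M2\int_{\{|x|\geq s+2s_0\}}\varrho_k\dd x\leq M^2-P_{\varrho_k}(s).
\]
Together with \eqref{pairs}, this proves
\begin{equation}\label{tight}
\lim_{R\to\infty}\limsup_{k\to\infty}\int_{\{|x|\geq R\}}\varrho_k\dd x=0 .
\end{equation}
\end{step}

\begin{step}[Strong convergence]
Pass to a subsequence with $\varrho_k\rightharpoonup\bar\rho$ in $L^q$. By \eqref{tight}, $\bar\rho$ has mass $M$ and \eqref{decay} holds. Lemma \ref{lem:limit} shows that $\bar\rho$ is a minimiser and that $(U+K)(\varrho_k)\to(U+K)(\bar\rho)$. Both terms are lower semicontinuous, so $U(\varrho_k)\to U(\bar\rho)$. Lower semicontinuity of $U$ along $\frac12(\varrho_k+\bar\rho)\rightharpoonup\bar\rho$ now gives
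\[
\limsup_{k\to\infty}\int\Big(\Pi(\varrho_k)+\Pi(\bar\rho)-2\Pi\Big(\frac{\varrho_k+\bar\rho}2\Big)\Big)\dd x\leq0 .
\]
As $\Pi'$ is strictly increasing, the integrand vanishes when $\varrho_k(x)=\bar\rho(x)$ and increases strictly as $\varrho_k(x)$ moves away from $\bar\rho(x)$ on either side. Hence $\varrho_k\to\bar\rho$ a.e.\ along a subsequence. Finally, by \eqref{coercive},
\[
|\varrho_k-\bar\rho|+|\varrho_k-\bar\rho|^q\leq C\big(\Pi(\varrho_k)+\varrho_k+\Pi(\bar\rho)+\bar\rho\big).
\]
The right-hand side converges a.e., and its integral converges to that of the limit. The generalised dominated convergence theorem gives $\varrho_k\to\bar\rho$ in $L^1\cap L^q$.\qedhere
\end{step}
\end{proof}
\setcounter{step}{0}

The reader interested only in stability may now turn to \S\ref{sec:stab}. For completeness we check that minimisers are stars, by the usual argument \cite{AB,Charles}.

Let $\bar\rho$ be a density with $U$, $K$ and $W$ finite. A \emph{variation} of $\bar\rho$ is a bounded axisymmetric function $w$, compactly supported in $\{r>0\}$, such that for some $n$ we have $w=0$ on $\{\bar\rho>n\}$ and $w\geq0$ on $\{\bar\rho<1/n\}$. Then $\bar\rho+\tau w$ is a density for small $\tau\geq0$. By dominated convergence, each of $U$, $K$, $W$ has a right derivative along this family at $\tau=0$. By \eqref{cake}, that of $K$ equals $\int_0^\infty L(m_{\bar\rho})m_ws^{-3}\dd s=\int wV_{\bar\rho}\dd x$. Thus
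\begin{equation}\label{first}
\frac{\mathrm d}{\mathrm d\tau}\G(\bar\rho+\tau w)\Big|_{\tau=0^+}=\int wF\dd x,\qquad F:=\Pi'(\bar\rho)+V_{\bar\rho}+\Phi_\alpha*\bar\rho .
\end{equation}
Suppose that, for some $\mu\in\R$,
\begin{equation}\label{VI}
\int w(F+\mu)\dd x\geq0\qquad\text{for every variation }w .
\end{equation}
Then $F+\mu\geq0$ a.e., with equality a.e.\ on $\{\bar\rho>0\}$. In other words, \eqref{EL} holds a.e.

\begin{lemma}\label{lem:reg}
Let $\alpha\in(0,3)$ and $\frac6{6-\alpha}<\nu\leq q$, and suppose $\Pi'(\xi)\geq c\xi^{\nu-1}$ for large $\xi$, with $c>0$. If a density $\bar\rho\in L^\nu$ satisfies \eqref{EL} a.e.\ with $\mu>0$, then $V_{\bar\rho}$ is bounded and $\bar\rho$ is continuous with compact support.
\end{lemma}

\begin{proof}
By \eqref{EL}, $\bar\rho\leq C\max\{1,|\Phi_\alpha*\bar\rho|^{1/(\nu-1)}\}$. If $\bar\rho\in L^{1/\theta}$ with $1-\frac\alpha3<\theta\leq\frac1\nu$, then Lemma \ref{lem:hls} and $\bar\rho\in L^1$ give $\bar\rho\in L^{1/\theta'}$, where
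\[
\theta'=\frac{\theta-1+\alpha/3}{\nu-1},\qquad \theta-\theta'\geq\frac{2-\alpha/3-2/\nu}{\nu-1}>0 .
\]
Start from $\theta=1/\nu$, and increase $\theta$ slightly should it land on $1-\frac\alpha3$. After finitely many steps, $\bar\rho\in L^a$ for some $a>\frac3{3-\alpha}$. Thus $\Phi_\alpha*\bar\rho$ is continuous and vanishes at infinity, and \eqref{EL} shows that $\bar\rho$ has compact support. If $V_{\bar\rho}(0^+)=\infty$, then \eqref{EL} forces $\bar\rho=0$ near the axis, and $L(0)=0$ gives $V_{\bar\rho}(0^+)<\infty$, a contradiction. So $V_{\bar\rho}$ is bounded and continuous, and $\bar\rho$ is continuous by \eqref{EL}.
\end{proof}

\begin{theorem}\label{thm:star}
Under the hypotheses of Theorem \ref{thm:comp}, every minimiser $\bar\rho$ of $\G$ over $X_M$ is a continuous, compactly supported rotating Riesz star solution, and $V_{\bar\rho}$ is bounded.
\end{theorem}

\begin{proof}
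Choose $w_0$ with $\int w_0=1$ such that $\pm w_0$ are variations. Applying \eqref{first} to $w-w_0\int w$ gives \eqref{VI} with $\mu=-\int w_0F$. For large $|x|$ in the cone $\{r>|z|\}$ we have $-\Phi_\alpha*\bar\rho\geq c|x|^{-\alpha}$ and $V_{\bar\rho}\leq C|x|^{-2}$. Moreover, $\Pi'(\xi)=(\Pi(\xi)+p(\xi))/\xi$, so \eqref{mass} gives $\Pi'(\xi)\leq C\xi^{\alpha/3}$ for small $\xi$ and $\Pi'(\xi)\geq c\xi^{\alpha/3}$ for large $\xi$. If $\mu\leq0$, then \eqref{EL} would give $\bar\rho\geq c|x|^{-3}$ far out in the cone, which is not integrable. Hence $\mu>0$, and Lemma \ref{lem:reg} applies with $\nu=q$.
\end{proof}

\section{Stability in the mass-subcritical regime}\label{sec:stab}

Let $(\rho,\M)$ be admissible. By the Cauchy--Schwarz inequality, $\M\in L^\infty(0,T;L^1)$, so testing the continuity equation with expanding cut-offs shows that mass is conserved. By (b) and (c) of Definition \ref{def:sol}, $ru^\theta=J(m_{\rho(t)}(r))$ a.e.\ on $\{\rho(t)>0\}$, so the azimuthal kinetic energy equals $K(\rho(t))$. With (a) and \eqref{coercive}, we conclude that for $t=0$ and a.e.\ $t>0$,
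\begin{equation}\label{energy}
\rho(t)\in X_M,\qquad E(t):=E(\rho,\M)(t)=\G(\rho(t))+\int\frac{|\M^r|^2+|\M^3|^2}{2\rho}(t)\dd x .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Write $\|\cdot\|$ for the norm of $L^{6/(6-\alpha)}$. For any minimiser $\tilde\rho$ and any $\varrho\in X_M$, expanding the quadratic form $W$ gives
\[
d_1(\varrho,\tilde\rho)+d_2(\varrho,\tilde\rho)=\G(\varrho)-g_M+W(\varrho-\tilde\rho).
\]
By \eqref{Wbound}, $0\leq W(f)\leq C_0\|f\|^2$. Hence \eqref{energy} yields
\begin{equation}\label{sandwich}
E(t)-g_M\leq\D(\rho(t),\M(t);\tilde\rho)\leq E(t)-g_M+(1+C_0)\|\rho(t)-\tilde\rho\|^2 .
\end{equation}
There is $\delta\in(0,\varepsilon/2)$ such that every $\varrho\in X_M$ with $\G(\varrho)<g_M+\delta$ satisfies $(1+C_0)\|\varrho-\tilde\rho\|^2<\varepsilon/2$ for some minimiser $\tilde\rho$. Otherwise some minimising sequence would stay a fixed distance from all minimisers. This contradicts Theorem \ref{thm:comp}, since $1<\frac6{6-\alpha}<q$ and vertical translates of minimisers are minimisers.

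If $\D(\rho_0,\M_0;\bar\rho)<\delta$, then the first inequality in \eqref{sandwich} at $t=0$ gives
\[
\G(\rho(t))\leq E(t)\leq E(0)<g_M+\delta\qquad\text{for a.e. }t>0 .
\]
Let $\bar\rho_t$ be a minimiser associated with $\varrho=\rho(t)$ as above. The second inequality in \eqref{sandwich} gives $\D(\rho(t),\M(t);\bar\rho_t)<\delta+\varepsilon/2<\varepsilon$.
\end{proof}

\begin{remark}
By \eqref{EL} and the convexity of $\Pi$, we have $d_1\geq0$. By \eqref{cake},
\[
d_2(\varrho,\bar\rho)=\int_0^\infty\big(\Lambda(m_\varrho)-\Lambda(m_{\bar\rho})-\Lambda'(m_{\bar\rho})(m_\varrho-m_{\bar\rho})\big)\frac{\dd s}{s^3},
\]
which is non-negative if $L$ is non-decreasing; compare {\rm\cite{LS08,CY}}. In that case Theorem \ref{thm:stab} controls $d_1$ and $d_2$ separately. For general $L$ it controls their sum, which is always non-negative.
\end{remark}

\section{Existence in the mass-supercritical regime}\label{sec:super}

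For a non-zero density $\varrho\in L^\gamma$ with $K(\varrho)<\infty$, a change of variables gives
\begin{equation}\label{scale}
\begin{gathered}
S_\mu(\varrho_\lambda)=\lambda^2K(\varrho)+\lambda^\beta U(\varrho)-\lambda^\alpha W(\varrho)+\mu\|\varrho\|_1,\\
Q(\varrho_\lambda)=\lambda\frac{\mathrm d}{\mathrm d\lambda}S_\mu(\varrho_\lambda).
\end{gathered}
\end{equation}
In particular,
\begin{equation}\label{small}
Q(\varrho_\lambda)>0\qquad\text{whenever}\quad\lambda^{\alpha-\beta}<\frac{\beta U(\varrho)}{\alpha W(\varrho)} .
\end{equation}
So if $Q(\varrho_{\lambda_0})\leq0$, then $\lambda\mapsto Q(\varrho_\lambda)$ has a least positive zero $\lambda(\varrho)\leq\lambda_0$, and $\varrho_{\lambda(\varrho)}\in\K$. If $\varrho\in\K$, then $S_\mu(\varrho_\lambda)\leq S_\mu(\varrho)$ for $\lambda\leq1$, and
\begin{equation}\label{N}
N(\varrho):=\frac{\mathrm d}{\mathrm d\lambda}Q(\varrho_\lambda)\Big|_{\lambda=1}=2(2-\alpha)K(\varrho)-\beta(\alpha-\beta)U(\varrho)\leq0 .
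\end{equation}
Note also that \eqref{superhom} implies $K(a\varrho)\leq a^{1+\omega}K(\varrho)$ for $0<a<1$.

\begin{proof}[Proof of Theorem \ref{thm:super}]
Let $\ell:=\inf_\K S_\mu$. The first two of the four steps follow the plan of \cite[\S5]{Charles}, with Lemmas \ref{lem:steiner} and \ref{lem:limit} in place of the kernel estimates used there.

\begin{step}[$\K$ is not empty]
Take a bounded density $\varrho\not\equiv0$ with compact support in $\{r>0\}$. If $\alpha>2$, then $Q(\varrho_\lambda)<0$ for large $\lambda$. If $\alpha\leq2$, then for $0<a<1$ and $\lambda=Aa^{-(2-\gamma)/(\alpha-\beta)}$,
\[
\frac{Q(a\varrho_\lambda)}{a^2\lambda^\alpha}\leq2A^{2-\alpha}a^{\omega-\omega_*}K(\varrho)+\beta A^{\beta-\alpha}U(\varrho)-\alpha W(\varrho).
\]
This is negative if we choose first $A$ large and then $a$ small.
\end{step}

\begin{step}[The infimum is attained]
On $\K$ we have
\[
\G=\Big(1-\frac2\alpha\Big)K+\Big(1-\frac\beta\alpha\Big)U\geq cU .
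\]
Here $c=1-\frac\beta\alpha$ if $\alpha\geq2$, and $c=(1-\frac\beta\alpha)(1-\frac\beta2)$ if $\alpha<2$, by \eqref{N}. A minimising sequence $\varrho_k\in\K$ is thus bounded in $L^1\cap L^\gamma$. By \eqref{Wbound},
\[
\beta U(\varrho_k)\leq\alpha W(\varrho_k)\leq CU(\varrho_k)^{\alpha/\beta},
\]
so $U(\varrho_k)$ and $W(\varrho_k)$ stay away from zero. Along a subsequence, $\varrho_k^*\rightharpoonup\sigma$ in $L^\gamma$. Lemmas \ref{lem:steiner} and \ref{lem:limit} give $W(\sigma)>0$ and $Q(\sigma)\leq0$. With $\lambda=\lambda(\sigma)\leq1$ we have $\sigma_\lambda\in\K$, and by the same lemmas and \eqref{scale},
\[
S_\mu(\sigma_\lambda)\leq\liminf_{k\to\infty}S_\mu((\varrho_k)_\lambda)\leq\lim_{k\to\infty}S_\mu(\varrho_k)=\ell .
\]
\end{step}

\begin{step}[Every minimiser $\bar\rho$ has $N(\bar\rho)<0$]
Suppose $N(\bar\rho)=0$. Then $\alpha<2$ by \eqref{N}. Solving $Q=N=0$, we find that $(K,U,W)$, evaluated at $\bar\rho$, is a positive multiple of
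\[
\big(\alpha\beta(\alpha-\beta),\ 2\alpha(2-\alpha),\ 2\beta(2-\beta)\big).
\]
Substitution gives
\begin{align*}
2(1+\omega)K+\beta\gamma U-2\alpha W&=2(\omega-\omega_*)K>0,\\
(1+\omega)K+\gamma U-2W&=(\omega-\omega_*-\bar\omega)K>0 .
\end{align*}
Let $\rho^\tau:=(1-\tau)\bar\rho$. The first line shows that $Q(\rho^\tau)<0$ for small $\tau>0$, so $\lambda_\tau:=\lambda(\rho^\tau)\leq1$. By \eqref{small}, any limit point of $\lambda_\tau$ as $\tau\to0$ is a positive zero of $\lambda\mapsto Q(\bar\rho_\lambda)$. Hence $\lambda_\tau\to1$, and the second line gives the contradiction
\[
\ell\leq S_\mu((\rho^\tau)_{\lambda_\tau})\leq S_\mu(\bar\rho_{\lambda_\tau})-\tau(\omega-\omega_*-\bar\omega)K+o(\tau)<\ell .
\]
\end{step}

\begin{step}[The steady equation]
By Step 3, $S_\mu(\bar\rho_\lambda)\leq\ell$ for $\lambda$ near $1$, and $Q(\bar\rho_\lambda)<0$ for $\lambda$ slightly larger than $1$. Let $w$ be a variation of $\bar\rho$, and now put $\rho^\tau:=\bar\rho+\tau w$. Then $\lambda_\tau:=\lambda(\rho^\tau)$ exists for small $\tau>0$ and $\limsup_{\tau\to0}\lambda_\tau\leq1$. As before, $\lambda_\tau\to1$. By \eqref{scale} and \eqref{first},
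\[
0\leq S_\mu((\rho^\tau)_{\lambda_\tau})-S_\mu(\bar\rho_{\lambda_\tau})=\tau\int w(F+\mu)\dd x+o(\tau).
\]
This proves \eqref{VI}, and Lemma \ref{lem:reg} with $\nu=\gamma$ completes the proof.\qedhere
\end{step}
\end{proof}

\appendix

\section{Convolution inequalities}\label{app}

The following three results are \cite[Theorems 4.2, 4.3 and 3.7]{LL}, the second in its dual form.

\begin{lemma}[Young]\label{lem:young}
If $a,b,c\in[1,\infty]$ and $\frac1a+\frac1b+\frac1c=2$, then
\[
\iint|f(x)h(x-y)k(y)|\dd x\dd y\leq\|f\|_a\|h\|_b\|k\|_c .
\]
\end{lemma}

\begin{lemma}[Hardy--Littlewood--Sobolev]\label{lem:hls}
If $\alpha\in(0,3)$, $1<a<\frac3{3-\alpha}$ and $\frac1b=\frac1a-1+\frac\alpha3$, then $\|\Phi_\alpha*f\|_b\leq C\|f\|_a$.
\end{lemma}

\begin{lemma}[Riesz]\label{lem:riesz}
Let $f,h,k\geq0$ be measurable functions on $\R^n$ whose positive superlevel sets have finite measure. Then $\iint f(x)h(x-y)k(y)\dd x\dd y$ does not decrease when $f,h,k$ are replaced by their symmetric decreasing rearrangements.
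\end{lemma}

For real-valued $f\in L^1\cap L^\nu$ with $\frac6{6-\alpha}<\nu<\infty$, we have
\begin{equation}\label{Wbound}
0\leq W(f)\leq C_0\|f\|_{\frac6{6-\alpha}}^2\leq C_0\|f\|_1^{2-\vartheta}\|f\|_\nu^{\vartheta},\qquad\vartheta=\frac{\alpha\nu}{3(\nu-1)}<2 .
\end{equation}
The upper bounds follow from Lemma \ref{lem:hls} and H\"older's inequality. The lower bound holds because $|x|^{-\alpha}=\Gamma(\frac\alpha2)^{-1}\int_0^\infty s^{\alpha/2-1}e^{-s|x|^2}\dd s$ and Gaussians have positive Fourier transforms.

\end{document}
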